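\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
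\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Weight filtrations on Hilbert schemes]{Trace functions and the weight filtration on Hilbert schemes of points on $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C05, 14C30, 32S40; Secondary 14N35, 32S60.}
\keywords{Hilbert scheme, vanishing cycles, weight filtration, nilpotent orbits, exponential sums.}

\begin{abstract}
We determine the weight filtration of the Donaldson--Thomas Hodge module on the Hilbert scheme of $m$ points on $\C^3$ for all $m\le 8$. This is exactly the range in which the monodromy is unipotent, and also the range in which the coefficient systems are of Tate type. For arbitrary $m$, we decompose the graded pieces over the open set of subschemes lying locally on surfaces of type $A$, and find the exact length of the filtration there. Every root of unity occurs as a monodromy eigenvalue for large $m$.
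\end{abstract}

\maketitle

\section*{Introduction}

Let $M_m$ be the smooth variety of triples of $m\times m$ matrices with a cyclic vector, up to change of basis. The function $f_m=\Tr[X,Y]Z$ on $M_m$ has the Hilbert scheme $(\C^3)^{[m]}$ as its critical scheme. Its vanishing cycles form a mixed Hodge module
\[\Phi_m=\varphi_{f_m}\bigl(\Q^H[2m^2+m]\bigr)(m^2-m),\]
with monodromy $T=T_s\exp N$. Dimca and Szendr\H oi~\cite{DS} expressed the weight graded pieces of $\Phi_4$ as intersection complexes, and computed the E-polynomial of its cohomology.

The second of these results has been extended to all $m$ by Behrend, Bryan and Szendr\H oi~\cite{BBS}, and Davison~\cite{Da} proved that the cohomology is pure of Tate type. Much less is known about the module itself. Hu~\cite{Hu} analysed the singularities of the Hilbert scheme for $m\le7$; see also~\cite{JRS}. For $m\le6$ only the Pfaffian singularity of~\cite{DS} appears, while new ones arise from $m=7$ on. The values of the Behrend function found by Jelisiejew, Kool and Schmiermann~\cite{JKS} for $m=24$, and by Jiang~\cite{Ji} for $m=9$, show that $T$ is not always unipotent.

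This paper extends the description of the weight filtration. Let $\m$ be the maximal ideal of a point, and $y$ a local coordinate there. Consider subschemes consisting of reduced points together with, respectively, one component with ideal $\m^2$, one with ideal $y\m+\m^3$, or two with ideals of the form $\m^2$. Denote the closures of these loci by $S_4$, $S_7$ and $S_{4,4}$. Theorem~\ref{thm_eight} states that for $m\le8$ the graded pieces of $\Phi_m$ of weight at most $3m$ are
\begin{equation}\label{eq_main}
\begin{aligned}
\Gr^W_{3m-2}\Phi_m&=IC_{S_7}(-7)\oplus IC_{S_{4,4}}(\varepsilon)(-8),\\
\Gr^W_{3m-1}\Phi_m&=IC_{S_4}(-4),\\
\Gr^W_{3m}\Phi_m&=IC_{(\C^3)^{[m]}}\oplus IC_{S_7}(-8)\oplus IC_{S_{4,4}}(\Q\oplus\varepsilon)(-9),
\end{aligned}
\end{equation}
and that $\Gr^W_{3m+j}\Phi_m=\Gr^W_{3m-j}\Phi_m(-j)$. Here $\varepsilon$ is the sign local system for the exchange of the two points. The range is sharp: for every $m\ge9$ there is a composition factor whose coefficient system is not of Tate type.

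We deduce this from Theorem~\ref{thm_str}, which holds for all $m$. It decomposes the graded pieces over the open set $U_m$ of subschemes which lie locally on a smooth surface or on a surface singularity of type $A$. For $m\le 8$ this set is the whole Hilbert scheme. The supports are indexed by lists of dominant elements $\mu$ of root lattices of type $A$. The coefficients are products of Hodge structures $H_\mu$, which come from explicit polynomials and do not depend on $m$. We then show, in Theorem~\ref{thm_all}, that
\[\max\{j: N^j\ne0\text{ on }\Phi_m|_{U_m}\}=\Bigl\lfloor\frac{m-3}2\Bigr\rfloor\qquad(m\ge5),\]
and that each root of unity is an eigenvalue of $T$ for all large $m$. We do not determine the summands supported outside $U_m$ when $m\ge9$, and we have no closed formula for a general $H_\mu$.

Section~\ref{sec_gen} collects the facts about vanishing cycles that we need. Section~\ref{sec_model} studies the model functions $\Tr P(X)$. Section~\ref{sec_hilb} relates them to the Hilbert scheme, and Section~\ref{sec_expl} contains the explicit results.

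\section{Vanishing cycles, weights and E-polynomials}\label{sec_gen}

\subsection{The weight filtration}

Let $f$ be a holomorphic function on an $n$-dimensional manifold, vanishing on its critical locus. Put $\Phi(f)=\varphi_f\Q^H[n]$, and write $\Phi(f)=\Phi(f)_1\oplus\Phi(f)_{\ne1}$ according to the eigenvalues of $T_s$. Let $\gr_j$ denote the quotients of the monodromy filtration of $N$, centred at $0$; we call $j$ the \emph{degree}. By Saito's theory~\cite{Sa}, this is the weight filtration up to reindexing: $\gr_j\Phi(f)_1$ is pure of weight $n+j$, and $\gr_j\Phi(f)_{\ne1}$ is pure of weight $n+j-1$. The map $N^j$ identifies $\gr_j$ with $\gr_{-j}(-j)$. There is a decomposition
\[\gr\Phi(f)=\bigoplus_S IC_S(L_S),\]
where $S$ is closed and irreducible, and $L_S\ne0$ is a graded variation of Hodge structure on a dense open subset of $S$. We call the $S$ the \emph{supports} and the $L_S$ the \emph{coefficients}.

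Tate twists are determined by the weights, so we usually omit them. We write $\V_j$ for the graded Hodge structure with a one-dimensional piece in each degree $-j,-j+2,\dots,j$, with $T_s=1$ and with $N$ a single Jordan block.

The Thom--Sebastiani isomorphism $\varphi_{f\boxplus g}\Q\cong\varphi_f\Q\boxtimes\varphi_g\Q$ respects monodromy~\cite{Ma}. It is given by a cross product, so it respects the exchange of factors, with the Koszul sign. Adding an even number of squares to $f$ changes $\Phi(f)$ only by a Tate twist.

\subsection{Dependence on the critical scheme}

The first half of the next proof is the path argument familiar from the Mather--Yau theorem~\cite{MY}.

\begin{lem}\label{lem_rigid}
Let $f,g$ be germs of functions on manifolds whose dimensions have the same parity. Suppose that each lies in its own Jacobian ideal, and that their critical schemes are identified with the same germ $C$. Then $\Phi(f)\cong\Phi(g)$ as perverse sheaves with monodromy on $C$. If a coefficient of $\Phi(g)$ is locally constant as a variation of Hodge structure, then so is the corresponding coefficient of $\Phi(f)$, with the same fibre.
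\end{lem}

\begin{proof}
Add an even number of squares and extend the identification to the ambient germs. We may then assume that $f,g$ live on the same germ $V$ and have the same Jacobian ideal $J$. Put $h=(1-t)f+tg$. The derivatives of $h$ along $V$ span $J/\m J$ for $t=0,1$, and hence for all but finitely many $t$. Choose a bounded contractible open set $D\subset\C$ containing $0$ and $1$, whose closure avoids the exceptional values. By Nakayama's lemma, after shrinking $V$ these derivatives generate $J\OO_{V\times D}$.

Since $\partial_th=g-f\in J$, the critical scheme of $h$ is $C\times D$. Moreover, $h$ is locally annihilated by a vector field lifting $\partial_t$. Its flow shows that $\Phi(h)[-1]$ restricts to $\Phi(h_t)$ on each slice, and that the coefficients of $\Phi(h)$ are constant along flow lines.

The pointwise Euler characteristic of $\Phi(h)$ is the Behrend function of $C\times D$ by~\cite[\S\S4.1--4.2]{JS}, so it is independent of $t$. This function determines the characteristic cycle, whose support is the singular support because $\Phi(h)$ is perverse. Thus the singular support has no $dt$-component. By~\cite[Prop.~5.4.5]{KS}, the perverse sheaf $\Phi(h)$ is pulled back from $V$, together with its automorphism $T$. This proves the first claim.

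For the second, the flow shows that the relevant coefficient of $\Phi(h)$ is locally constant near $t=1$. Its period map is holomorphic, so it is locally constant for all $t$.
\end{proof}

\subsection{Weighted homogeneous polynomials}\label{sec_hom}

Let $F$ be a polynomial on $\C^n$, homogeneous for positive weights. The stalk of $\Phi(F)$ at $0$ is the reduced cohomology of $F^{-1}(1)$, and the geometric monodromy is the action of a root of unity in $\C^*$.

For a summand $K$ of $\gr\Phi(F)$, contraction to the origin identifies $\HH^*_c(K)$ with the costalk at $0$. Suppose that $K$ is pure of weight $w$ and has no summand supported at $0$. Then $\HH^i_c(K)$ vanishes for $i\le0$ and has weights at least $w+i$.

Write $E_c$ for the compactly supported E-polynomial, and $q=E_c(\C)$. Duality gives
\[
\begin{aligned}
(-1)^nE_c(\Phi(F))&=E_c(F^{-1}(0))-E_c(F^{-1}(1)),\\
(-1)^n(q-1)E_c(\Phi(F)_1)&=qE_c(F^{-1}(0))-q^n.
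\end{aligned}
\]
For the second formula, note that the quotient of $F^{-1}(1)$ by the monodromy is $\{F\ne0\}/\C^*$.

\begin{lem}\label{lem_count}
Let $F_i$ be finitely many such polynomials over $\Q$, let $c_i\in\Z$, and let $M\in\Z[q]$. Suppose that
\[\sum_ic_i\sum_{v\in\F_q^n}\psi(F_i(v))=M(q)\]
for all finite fields of large characteristic with $q\equiv1\bmod4$, and all non-trivial additive characters $\psi$. Then $\sum c_iE_c(\Phi(F_i)_1)=(-1)^nM(q)$ and $\sum c_iE_c(\Phi(F_i)_{\ne1})=0$.
\end{lem}

\begin{proof}
Fourier inversion on $\F_q$ gives
\[
\begin{aligned}
\textstyle\sum c_i\bigl(\#F_i^{-1}(0)-\#F_i^{-1}(1)\bigr)&=M(q),\\
\textstyle\sum c_i\bigl(q\,\#F_i^{-1}(0)-q^n\bigr)&=(q-1)M(q).
\end{aligned}
\]
By Katz's theorem~\cite[Appendix]{HR}, if the point count of a virtual variety is a polynomial in $q$, then that polynomial is its E-polynomial. Now use the two formulas above.
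\end{proof}

\section{The topology of a family of trace functions}\label{sec_model}

\subsection{The critical schemes}\label{sec_crit}

For a monic polynomial $g$, write $\tr_gP$ for the sum of the values of $P$ at the roots of $g$. Let $B_d\cong\C^{d-1}$ be the space of monic polynomials $p(z)$ of degree $d$ whose roots have sum zero. For $p\in B_d$, let $P$ be the primitive of $p$ with $\tr_pP=0$. Choose $k\ge1$ such that $n=kd$ is even, and define
\[G(X,p)=\Tr P(X)\ \text{ on }\gl_n\times B_d,\qquad F(x,p)=\sum_{i=1}^nP(x_i)\ \text{ on }\C^n\times B_d.\]
Both are weighted homogeneous of degree $d+1$. The variables $X$ and $x$ have weight $1$, and the coefficients of $p$ have weights $2,\dots,d$.

Differentiating $\tr_pP=0$ gives $\tr_p\delta P=0$, since $P'=p$. Hence the critical scheme $C$ of $G$ is defined by $p(X)=0$ and $\Tr X^j=k\tr_pz^j$ for $j<d$. The first equation propagates the second to all $j$. So, as a scheme,
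\[C=\{(X,p): p(X)=0,\ \det(z-X)=p^k\}.\]
Over a ring $A$, the stack $[C/GL_n]$ classifies a polynomial $p$ and an $A[z]/(p)$-module $E$, locally free over $A$, with characteristic polynomial $p^k$.

By the dominance order, the orbit of $(\C[z]/(p))^k$ is dense in each fibre of $C\to B_d$. Thus $C$ is irreducible, of even codimension $dk^2$. It is smooth at these free modules, since their deformations remain free.

Let $\Lambda_d$ be the set of integer sequences $\mu=(\mu_1\ge\dots\ge\mu_d)$ with sum zero, and put
\[m(\mu)=\tfrac12\sum\mu_i^2.\]
Let $\alpha$ and $\beta$ be the partitions formed by the positive entries of $\mu$ and of $-\mu$, so that $|\alpha|=|\beta|$. The fibre of $C$ over $z^d$ consists of the nilpotent orbits $O_\mu$ of Jordan type $(\mu+k)^t$, for $\mu\in\Lambda_d$ with $\mu_d\ge-k$. The centralizer has dimension $\sum(\mu_i+k)^2$, so
\begin{equation}\label{eq_codim}
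\operatorname{codim}_CO_\mu=2m(\mu)+d-1.
\end{equation}
The function $G$ is locally a product along $O_\mu$, so the coefficient of $\Phi(G)$ along $O_\mu$ is locally constant. We denote its fibre by $H_\mu$, with $H_\mu=0$ if $\overline O_\mu$ is not a support. For $\mu=0$ we get $\V_0$ if $d=1$, and $0$ if $d\ge2$.

\begin{lem}
Up to Tate twist, $H_\mu$ is independent of $k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_rigid}, it is enough to show that $E\mapsto E\oplus A[z]/(p)$ is a smooth morphism of stacks. Let $(p',E')$ lift the direct sum along a surjection $A'\to A$ of Artin rings, and put $K=A'[z]/(p')$. The inclusion of the free summand lifts. So does the projection onto it, because $\Hom_K(E',K)\cong\Hom_{A'}(E',A')$. Hence $K$ splits off from $E'$, with complement lifting $E$.
\end{proof}

\subsection{Restriction to diagonal matrices}

Let $H^{(d)}$ be the coefficient of $\Phi(F)$ at the origin. It carries an action of $\fS_n$. Let $\sigma_\mu$ be the irreducible representation of $\fS_n$ indexed by $(\mu+k)^t$, where the partition $(n)$ indexes the trivial one.

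\begin{prop}\label{prop_spr}
We have $H^{(d)}=\bigoplus_\mu\sigma_\mu\otimes H_\mu$, summed over $\mu\in\Lambda_d$ with $\mu_d\ge-k$.
\end{prop}

\begin{proof}
Take the product with $B_d$ of the Grothendieck--Springer diagram
\[\gl_n\xleftarrow{\ \pi\ }\widetilde{\gl}_n\xrightarrow{\ \rho\ }\C^n,\]
and put $\Ind=\pi_*\rho^*[n^2-n]$. Since $\pi$ is proper, $\rho$ is smooth and $G\pi=F\rho$, this functor preserves purity and commutes with duality and vanishing cycles. The restriction of $\pi$ to each fibre of $\rho$ is semismall. So $\Ind$ preserves the support condition, and by duality it is exact on perverse sheaves.

The variety $\widetilde{\gl}_n$ is a small resolution of $\gl_n\times_{\C^n/\fS_n}\C^n$. Thus $\Ind$ is the integral transform whose kernel is a shift of the intersection complex of this fibre product. This makes $\Ind$, and its natural commutation map with vanishing cycles, $\fS_n$-equivariant. The invariant part of $\pi_*\Q$ is $\Q$. Therefore
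\[\gr\Phi(G)=\bigl(\Ind\gr\Phi(F)\bigr)^{\fS_n}.\]

For any $K$, the restriction of $\Ind K$ to the nilpotent cone over $z^d$ is $K_0\otimes\mathrm{Spr}$, where $\mathrm{Spr}$ is the perverse Springer sheaf. If $K$ is pure with no summand supported at $0$, its stalk $K_0$ lies in negative cohomological degrees. Then $\Ind K$ has no summand supported in this cone. Hence the summands of $\gr\Phi(G)$ supported there add up to $(H^{(d)}\otimes\mathrm{Spr})^{\fS_n}$.

By the Springer correspondence~\cite{BM}, $\mathrm{Spr}$ is the sum, over partitions of $n$, of the irreducible representation tensored with the intersection complex of the orbit of that Jordan type. Only the orbits $O_\mu$ lie in $C$, and the result follows.
\end{proof}

The critical locus of $F$ is the set where $\prod(z-x_i)=p^k$. Stratify it by the pattern of coincidences among the $x_i$. On a stratum $\Sigma$, the polynomial $p$ has distinct roots $z_1,\dots,z_s$ of multiplicities $d_1,\dots,d_s$, and a block of $kd_j$ variables is equal to $z_j$. The closure $\overline\Sigma$ is isomorphic to $\C^{s-1}$.

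\begin{prop}\label{prop_fact}
Let $k$ be even.

\noindent (i) Every support of $\Phi(F)$ is some $\overline\Sigma$. The coefficient along $\Sigma$ has fibre $\bigotimes_jH^{(d_j)}$, compatibly with $T_s$, $N$ and the action of $\prod\fS_{kd_j}$.

\noindent (ii) The summand of this coefficient on which every factor has $T_s=1$ is constant. The exchange of two blocks of size $kd_j$ acts on it by $(-1)^{d_j-1}$ times the exchange of factors.

\noindent (iii) We have $N^d=0$ on $\Phi(F)$.
\end{prop}

\begin{proof}
Work near a point of $\Sigma$. By the universal unfolding of $w^{d_j+1}$, there is a coordinate $w_j=w_j(z,p)$ near $z_j$ such that
\[P(z)=P_j(w_j)+c_j(p),\qquad p_j\in B_{d_j}.\]
It is unique up to a $(d_j+1)$-st root of unity. The map $p\mapsto(p_j)$ is a submersion, since polynomials of degree less than $d$ surject onto $\C[z]/(p)$. Summing critical values gives $\sum d_jc_j=0$. So in the coordinates $w_j(x_i)$ and $p_j$, together with coordinates along $\Sigma$, the function $F$ is the Thom--Sebastiani sum of the analogous functions for $d_1,\dots,d_s$. This proves (i).

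A change of $w_j$ by a root of unity is a power of the geometric monodromy of the $j$-th summand, so it acts on $H^{(d_j)}$ by a power of $T_s$. In the unshifted complex $\varphi\Q$, the factor $H^{(d_j)}$ sits in cohomological degree $kd_j+d_j-1$. These two facts give (ii).

The local form shows that $T$ has finite order on every stalk. Thus $N$ is zero on all cohomology sheaves of $\Phi(F)$. These lie in the interval $[1-d,0]$, and successive truncation gives $N^d=0$.
\end{proof}

\subsection{E-polynomials}

We use the notation of~\cite{Mac} for symmetric functions. For two sets of variables $a,b$, write $f\otimes g=f(a)g(b)$. Let $\Exp$ and $\Log$ be the plethystic exponential and logarithm, with $q$ treated as a further variable. Put
\[Q=\prod_{i,j}(1-a_ib_j)\sum_{l\ge0}h_l\otimes h_l=1-e_2\otimes e_2+(e_3\otimes s_{21}+s_{21}\otimes e_3)+\cdots.\]
This is the numerator of the character of the coordinate ring of matrices of rank at most one. For three variables $a_i$ and two variables $b_j$, the Hilbert--Burch resolution gives exactly
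\begin{equation}\label{eq_HB}
Q=1-K_2+K_3,\qquad K_2=e_2\otimes e_2,\quad K_3=e_3\otimes s_{21}.
\end{equation}
For $\mu\in\Lambda_d$ with $|\alpha|=d$, define a polynomial $M_\mu$ by
\[qM_\mu(q)=\text{the coefficient of }s_{\alpha^t}\otimes s_{\beta^t}\text{ in }\Exp(q\Log Q).\]
The next proof follows the approach of Sawin~\cite{Saw} to moments of $L$-functions.

\begin{prop}\label{prop_E}
Let $k$ be even, $k\ge-\mu_d$, and $|\alpha|=d$. The multiplicity space of $\sigma_\mu$ in $\HH_c^*(\Phi(F)_1)$ has E-polynomial $(-1)^{d-1}q^{n/2}M_\mu(q)$. The one in $\HH_c^*(\Phi(F)_{\ne1})$ has E-polynomial zero.
\end{prop}

\begin{proof}
Take $q,\psi$ as in Lemma~\ref{lem_count}, and $p\in B_d(\F_q)$. Weil's theorem on exponential sums gives
\[\sum_{g\text{ monic}}\psi(\tr_gP)\,t^{\deg g}=\prod_{j=1}^d(1+\sqrt q\,\theta_jt),\qquad|\theta_j|=1.\]
The invariants of a Young subgroup $\fS_\kappa$ are computed by the polynomial which $F$ induces on $\prod\Sym^{\kappa_i}\C\times B_d$. Its exponential sum is $q^{n/2}\sum_pe_\kappa(\theta)$. By the Jacobi--Trudi formula and Lemma~\ref{lem_count}, it suffices to prove that $\sum_ps_{\mu+k}(\theta)=M_\mu(q)$.

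First let $g=p+\sum_{i=1}^du_iz^{d-i}$. The function $\tr_gP$ is weighted homogeneous in $(u,p)$ and vanishes to second order along $u=0$. At $p=z^d$ its quadratic part is $\frac12\sum u_iu_{d+1-i}$. By the graded Morse lemma, a polynomial change of coordinates over $B_d$ turns it into this quadratic form. Evaluating the Gauss sum gives $e_d(\theta)=\pm1$. As $k$ is even, $s_{\mu+k}(\theta)$ is the value $\chi_\mu(\theta)$ of the character of $GL_d$ with highest weight $\mu$.

Koike's formula~\cite{Ko} reads
\[\chi_\mu(\theta)=\sum_\gamma(-1)^{|\gamma|}s_{\alpha/\gamma}(\theta)s_{\beta/\gamma^t}(\bar\theta).\]
Equivalently, $\chi_\mu(\theta)$ is the coefficient of $s_{\alpha^t}\otimes s_{\beta^t}$ in
\[\prod(1-a_ib_j)\cdot\Theta,\qquad\Theta=\prod(1+a_i\theta_j)\prod(1+b_i\bar\theta_j).\]
Consider the part of $\sum_p\Theta$ of bidegree $(l,l)$, where $l\le d$. Its coefficients are sums of terms $q^{-l}\psi(\tr_gP-\tr_{g'}P)$, over $p$ and over tuples of monic polynomials with products $g=\prod g_i$ and $g'=\prod g'_j$ of degree $l$. By translation invariance we may sum over all monic $p$ of degree $d$ and divide by $q$. Orthogonality then forces the first $d$ power sums of the roots of $g$ and $g'$ to agree, so $g=g'$.

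By unique factorization, the tuples with $g=g'$ have generating function $\Exp(q\Log\sum h_i\otimes h_i)$. Hence the part of $\sum_p\Theta$ under consideration is $q^{d-1-l}$ times the same part of this series. Since $\prod(1-qa_ib_j)=\Exp(q\Log\prod(1-a_ib_j))$, the claim follows.
\end{proof}

\begin{cor}\label{cor_top}
If $|\alpha|=d$, the rank of $N^{d-1}$ on $H_\mu$ is the absolute value of the coefficient of $s_{\alpha^t}\otimes s_{\beta^t}$ in $\Log Q$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop_fact}, the coefficient on a stratum with $s\ge2$ lies in degrees at least $s-d\ge2-d$. By Section~\ref{sec_hom}, it contributes nothing to $\HH_c^*$ in the weight corresponding to degree $1-d$. So Proposition~\ref{prop_E} gives $\dim\gr_{1-d}H_\mu=|M_\mu(0)|$. This dimension is the rank in question, since $N^d=0$.
\end{proof}

\subsection{Hodge numbers and monodromy eigenvalues}

\begin{prop}\label{prop_airy}
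For $r\ge2$, we have $H_{(r,-r)}=A_r$ if $r$ is odd, and $H_{(r,-r)}=A_r\oplus\V_1$ if $r$ is even. Here $A_r$ lies in degree $0$. Its complexification has one pair of conjugate lines for each number
\[c=2(r+i)/3,\qquad 1\le i<r/2.\]
The pair has Hodge type $(\lfloor c\rfloor,\lfloor2r+1-c\rfloor)$ and its conjugate, with monodromy eigenvalues $\exp(\pm2\pi\sqrt{-1}\,c)$.
\end{prop}

\begin{proof}
Take $k=r$. Then $F=\sum_{i=1}^{2r}(x_i^3/3-tx_i)$, and $\sigma_\mu$ is the sign representation. Away from $0$, the function $F$ is Morse--Bott, so all supports other than the origin occur only in degree $0$. Consequently
\[\gr_jH^{(2)}=\gr_j\cH^0(\Phi(F))_0\qquad(j\ge0).\]
The sign part of this stalk is the monodromic Hodge structure $H^1(\mathbb A^1,\Sym^{2r}\mathrm{Ai})$ of the Airy connection. Sabbah and Yu~\cite[Thm.~1.1]{SY} proved that its non-zero Hodge numbers are all $1$. In their rational indexing, they occur at $(c,2r+1-c)$ and $(2r+1-c,c)$ for the above $c$, and also at $(r+1,r+1)$ if $r$ is even. Their weight $2r+1$ is our degree $0$. The integer parts of the indices give the usual Hodge type, and the fractional parts give the eigenvalue. The negative degrees follow by symmetry.
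\end{proof}

\begin{prop}\label{prop_roots}
Every root of unity $\lambda\ne\pm1$ is an eigenvalue of $T$ on $\Phi(F)$, for some $d$ and some even $k$.
\end{prop}

\begin{proof}
Let $d+1$ be the order of $\lambda$. By Dirichlet's theorem, we can choose $k$ even so that $\ell=kd-1$ is a prime greater than $d+1$. The restriction of $F$ to the fixed space of an $\ell$-cycle is $F'=\ell P(x_1)+P(x_2)$. Its critical points are critical for $F$, so they satisfy $(z-x_1)^\ell(z-x_2)=p^k$. The origin is the only solution.

Thus $F'$ is an isolated singularity of degree $d+1$ with weights $w=1,1,2,\dots,d$. The graded character of its Milnor algebra, tensored with a volume form, is
\[\prod_w\frac{t^w-t^{d+1}}{1-t^w}=t^{d(d+1)/2}(t+\dots+t^d).\]
So $\lambda$ occurs exactly once in its Milnor cohomology.

The Lefschetz number of a power of the geometric monodromy is the Euler characteristic of its fixed set. These numbers for $F$ and $F'$ are therefore congruent modulo $\ell$. Since $\ell\nmid d+1$, the virtual multiplicity of $\lambda$ in the Milnor cohomology of $F$ is $\pm1$ modulo $\ell$, and so is not zero.
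\end{proof}

\section{The Hilbert scheme along surfaces of type $A$}\label{sec_hilb}

\subsection{A smooth morphism}

Let $\cP_{d,m}\to B_d$ be the relative Hilbert scheme of $m$ points on the surfaces $xy=p(z)$. Fix an even $k>m$. We construct a morphism $\cP_{d,m}\to[C/GL_n]$, using a concrete form of Kn\"orrer periodicity~\cite{Kn}. For another appearance of nilpotent orbits in Hilbert schemes of surfaces, see~\cite{MPS}.

An $A$-point of $\cP_{d,m}$ is given by an ideal $I$ in $R=A[x,y,z]/(xy-p)$. The ring $R$ is free over $A[z]$, with basis $x^{[i]}=x^i$ for $i\ge0$ and $x^{[i]}=y^{-i}$ for $i<0$. Let $R_0,R_1,R_2$ be the spans of the $x^{[i]}$ in the ranges
\[-k<i<k,\qquad-k\le i<k,\qquad-k<i\le k,\]
and put $I_j=I\cap R_j$. By the Cayley--Hamilton theorem, each $R_j$ surjects onto $R/I$, and $I_1+I_2$ generates $I$. The $I_j$ are locally free over $A[z]$, and their formation commutes with base change.

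Multiplication by $x$ maps $R_1$ to $R_2$ with determinant $p^k$. The inclusions $I_j\subset R_j$ have the same cokernel. Hence $x\colon I_1\to I_2$ also has determinant $p^k$, up to a unit. The module
\[E=I_2/xI_1\]
is therefore locally free over $A$, with characteristic polynomial $p^k$. It is killed by $p=xy$.

\begin{prop}\label{prop_smooth}
The morphism $\cP_{d,m}\to[C/GL_n]$ given by $(p,I)\mapsto(p,E)$ is smooth.
\end{prop}

\begin{proof}
Let $A'\to A$ be a surjection of local Artin $\C$-algebras, and let $(p',E')$ lift $(p,E)$. Lift the presentation of $E$ to a presentation $\xi\colon I_1'\to I_2'$ of $E'$ by free $A'[z]$-modules of rank $2k$. The map $\eta=p'\xi^{-1}$ is defined over $A'[z]$, and $\det\xi$ is a unit times $(p')^k$. By Jacobi's identity for complementary minors, the $(2k-l)$-minors of $\xi$ are divisible by $(p')^{k-l}$ for $l\le k$.

Lift the inclusions of $I_0$ arbitrarily to maps $i_j\colon I_0'\to I_j'$, for $j=1,2$, with $I_0'$ free of rank $2k-1$. Embed $R'$ in $A'[z][x^{\pm1}]$ by $y=p'/x$. Define maps on $I_2'$ and $I_1'$ by
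\begin{equation}\label{eq_delta}
\delta_2(v)=x^{1-k}\det(\xi i_1-xi_2\mid v),\qquad\delta_1=x^{-1}\delta_2\xi.
\end{equation}
The coefficient of $x^j$ in the determinant is a sum of determinants with $2k-1-j$ columns in the image of $\xi$. There is one more such column if $v$ lies in that image. The divisibility of minors thus shows that $\delta_1$ and $\delta_2$ take values in $R_1'$ and $R_2'$. Moreover,
\[\delta_2\xi=x\delta_1,\qquad\delta_1\eta=y\delta_2,\qquad\delta_1i_1=\delta_2i_2.\]
Denote the last map by $\delta_0\colon I_0'\to R_0'$.

We claim that over $A$ the $\delta_j$ are the inclusions, up to a common unit. After inverting the monic polynomials in $z$, we have $I_j=R_j$, and $\delta_2(xu)=x\delta_2(u)$ for $u\in R_0$. So $\delta_2$ is multiplication by a Laurent polynomial $c$ in $x$. Since it preserves $R_2$, the element $c$ does not involve $x$. The induced map $I_2/I_0\to R_2/R_0$ is $v\mapsto\pm\det(i_2\mid v)$. This is an isomorphism over $A[z]$, as is the map induced by inclusion. Hence $c\in A[z]^*$, which proves the claim.

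After rescaling, the $\delta_j$ lift the inclusions. So they are injective, and their cokernels are free of rank $m$ over $A'$. By Nakayama's lemma, the inclusions of $R_0'$ identify the three cokernels with a single module $W$. Multiplication by $x$ and by $y$ induces $A'[z]$-linear operators on $W$ with $xy=yx=p'$. The map $R'\to W$, $r\mapsto r\cdot\bar1$, extends the quotient maps from the $R_j'$. Its kernel is an ideal lifting $I$, with associated module $E'$.
\end{proof}

In particular, the points with $p$ squarefree are dense in $\cP_{d,m}$. By Fogarty's theorem~\cite{Fo}, reduced subschemes are dense too, and $\cP_{d,m}$ has pure dimension $2m+d-1$. Let $\cP_{\mu,m}$ be the preimage of $O_\mu$. If it is not empty, then it is smooth, and~\eqref{eq_codim} gives
\begin{equation}\label{eq_dim}
\dim\cP_{\mu,m}=2(m-m(\mu)).
\end{equation}

\subsection{The subschemes $Z_\mu$}

For $\mu\in\Lambda_d$ and $i\ge0$, put $n_{\pm i}=\sum_j\max(\pm\mu_j-i,0)$. Define $Z_\mu\subset\C^3$ by the ideal
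\[I_\mu=\bigl(xy-z^d,\ x^iz^{n_i},\ y^iz^{n_{-i}}\ :\ i\ge0\bigr).\]
On the surface $xy=z^d$, multiplication by $x$ sends $z^{n_i}x^{[i]}$ to $z^{l_i}\cdot z^{n_{i+1}}x^{[i+1]}$, where $l_i=\#\{j:\mu_j>i\}$. Since $0\le l_i\le d$, the elements $z^{n_i}x^{[i]}$ form a basis of the ideal over $\C[z]$. Thus $Z_\mu$ has length $\sum n_i=m(\mu)$. Its module $E$ has Jordan blocks $l_i$ for $i\ge-k$, so it lies in $O_\mu$.

\begin{lem}\label{lem_gen}
Let $Z\in\cP_{\mu,m}$. If all members of $\cP_{\mu,m}$ near $Z$ are supported at the origin, then $Z=Z_\mu$.
\end{lem}

\begin{proof}
By~\eqref{eq_dim} we have $m\ge m(\mu)$. Using the Smith normal form, choose bases in which $Z$ and $Z_\mu$ have the same matrix $\xi$. Interpolate linearly between their pairs $(i_1,i_2)$, with parameter $s$. The images of the maps~\eqref{eq_delta} generate a family of ideals $J_s$, where $J_0$ defines $Z$ and $J_1$ defines $Z_\mu$.

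Apply the proof of Proposition~\ref{prop_smooth} to the maps $\C[s]/(s^l)\to\C$. It shows that this family induces a $\C[[s]]$-point of $\cP_{\mu,m}$ through $Z$, whose ideal contains $J_s$. By hypothesis, its generic fibre is supported at the origin. Hence $R/(J_s+\m^m)$ has length at least $m$ for generic $s$, and by semicontinuity also for $s=1$. Therefore $m=m(\mu)$.

Now $\cP_{\mu,m}$ has dimension zero, so the arc is constant. This gives $J_s\subset J_0$ for all $s$. Taking $s=1$ and comparing lengths finishes the proof.
\end{proof}

\subsection{The Hodge module on $U_m$}

Let $U_m\subset(\C^3)^{[m]}$ consist of the subschemes which, near each of their points, lie on a surface $xy=z^d$ for some $d\ge1$, in suitable analytic coordinates. Equivalently, each local ideal contains an element which either has non-zero linear part or has quadratic part of rank at least two. This is an open condition.

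A pencil of quadrics always contains one of rank at least two. Hence $U_m=(\C^3)^{[m]}$ for $m\le8$. For $m=9$, the complement is the copy of $\C^3\times\PP^2$ formed by the ideals $(y^2)+\m^3$.

Let $\tau=(\mu^1,\dots,\mu^s)$ be a possibly empty list of non-zero elements $\mu^i\in\Lambda_{d_i}$, with $\sum m(\mu^i)\le m$. Let $S_\tau\subset(\C^3)^{[m]}$ be the closure of the set of disjoint unions of reduced points and subschemes isomorphic to $Z_{\mu^1},\dots,Z_{\mu^s}$. It is irreducible, since the groups of jets of coordinate changes are connected.

Let $H_\tau$ be the fibre of the coefficient along $\prod O_{\mu^i}$ for the Thom--Sebastiani sum of the corresponding functions $G$. As a graded space with $T_s$ and $N$,
\[H_\tau=H_{\mu^1}\otimes\dots\otimes H_{\mu^s}.\]

\begin{thm}\label{thm_str}
(i) For every $m$, there is a decomposition
\[\gr\Phi_m|_{U_m}=\bigoplus_SIC_S(L_S)|_{U_m},\]
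where $S$ runs over the distinct varieties $S_\tau$ with $H_\tau\ne0$. For such $\tau$, the variation $L_{S_\tau}$ is locally constant with fibre $H_\tau$, and
\[\dim S_\tau=3m-\sum_i\bigl(2m(\mu^i)+d_i-1\bigr).\]

\noindent (ii) Let $\mu\in\Lambda_d$ with $d\ge2$. If $|\alpha|<d$, then $H_\mu=0$. Also $H_\mu\cong H_{\mu^*}$, where $\mu^*=(-\mu_d,\dots,-\mu_1)$.
\end{thm}

\begin{proof}
Let $\cH$ be the space of pairs $(Z,g)$, where $g$ is a polynomial vanishing on $Z$, of degree at most a large fixed bound. It is a vector bundle over $(\C^3)^{[m]}$. Suppose that $Z$ has components $Z_i$ of lengths $m_i$, and that the surface $g=0$ is isomorphic to $xy=z^{d_i}$ near $Z_i$.

By versality, the family of these surface germs is induced by a map from a neighbourhood of $g$ to $\prod B_{d_i}$. This map is a submersion if the degree bound is large. Together with Proposition~\ref{prop_smooth}, this gives smooth maps of analytic germs
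\begin{equation}\label{eq_roof}
(\C^3)^{[m]}\longleftarrow\cH\longrightarrow\prod\cP_{d_i,m_i}\longrightarrow\prod[C_i/GL_{kd_i}].
\end{equation}
After passing to frame bundles, the critical schemes of $f_m$ and of $\boxplus G_i$ are therefore identified, up to smooth factors. Each function lies in its Jacobian ideal by homogeneity. The two critical schemes have even codimensions, namely $2m^2-2m$ and $\sum d_ik^2$. By Lemma~\ref{lem_rigid}, the pullbacks of $\Phi_m$ and $\Phi(\boxplus G_i)$ to $\cH$ have the same supports. Along products of orbits they also have the same coefficients. A factor with $d_i=1$ is a sum of an even number of squares, and can be omitted.

Suppose first that $H_\tau\ne0$. Take a general $Z\in S_\tau$. By finite determinacy, we can choose $g$ smooth at the reduced points, and such that the remaining pairs of a surface germ and a subscheme are $(xy=z^{d_i},Z_{\mu^i})$. Let $\Gamma\subset\cH$ be the preimage of $\prod O_{\mu^i}$. By~\eqref{eq_dim}, it consists of the nearby pairs in which these local configurations persist. Its image is thus the germ of $S_\tau$.

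Since $\Gamma$ is a support upstairs, it is the full preimage of a branch of a support of $\Phi_m$. So $S_\tau$ is a support, with coefficient $H_\tau$. Its dimension follows from~\eqref{eq_codim}.

Now take $\tau=(\mu)$. As $\Gamma$ is a full preimage, every nearby surface containing $Z$ keeps its $A_{d-1}$ singularity. But $z^{|\alpha|}\in I_\mu$, and if $|\alpha|<d$, the perturbation $xy-z^d+tz^{|\alpha|}$ destroys that singularity. This proves the vanishing in (ii). Exchanging $x$ and $y$ replaces $\mu$ by $\mu^*$ and leaves $\Gamma$ unchanged, which proves the rest of (ii).

Conversely, let $S$ be a support meeting $U_m$, with preimage $\widetilde S\subset\cH$. Apply~\eqref{eq_roof} at a general point of $\widetilde S$. The lengths $m_i$ and the types $d_i$ are locally constant along $\widetilde S$ there. So $\widetilde S$ lies over the points $z^{d_i}\in B_{d_i}$, and $Z_i$ stays at the origin whenever $d_i\ge2$.

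The supports of $\Phi(G_i)$ are invariant under conjugation. Hence $\widetilde S$ is generically the full preimage of a product of orbits $O_{\mu^i}$. If $d_i\ge2$, Lemma~\ref{lem_gen} gives $Z_i=Z_{\mu^i}$. If $d_i=1$, no deformation of $Z_i$ in a smooth surface splits its support, so $m_i=1$. Thus $S=S_\tau$ for a list $\tau$ with $H_\tau\ne0$.
\end{proof}

\section{Explicit weight filtrations}\label{sec_expl}

\subsection{The coefficients up to length nine}

If $|\alpha|\ge d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_CS}
m(\mu)\ge2|\alpha|^2/d\ge2d,
\end{equation}
and $m(\mu)=2d$ only when all entries of $\mu$ are $\pm2$. Up to $\mu\mapsto\mu^*$, this leaves six cases with $m(\mu)\le9$. The first of them recovers the result of~\cite{DS}.

\begin{prop}\label{prop_table}
The coefficients in these six cases are as follows.
\[
\begin{array}{c|c|c|c}
\mu&m(\mu)&I_\mu&H_\mu\\\hline
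(2,-2)&4&\m^2&\V_1\\
(3,-1,-2)&7&y\m+\m^3&\V_2\\
(2,2,-2,-2)&8&(x,y,z^2)^2&0\\
(3,-3)&9&(xy-z^2)+\m^3&A_3\\
(3,0,-3)&9&(xy)+\m^3&\V_0\\
(3,1,-2,-2)&9&(xy,y^2,x^3,x^2z,xz^2,yz^2,z^4)&\V_3
\end{array}
\]
Here $A_3$ has rank two, Hodge types $(2,4)$ and $(4,2)$, and monodromy of order three.
\end{prop}

\begin{proof}
The cases with $d=2$ come from Proposition~\ref{prop_airy}. In the others, $|\alpha|=d$. With three and two variables,~\eqref{eq_HB} gives
\[\Exp(q\Log Q)=1-qK_2+qK_3+(q^2-q)\,s_{211}\otimes s_{22}+\cdots.\]
With any number of variables, the coefficient of $e_3\otimes e_3$ is zero. This determines the four polynomials $M_\mu$.

We subtract from $M_\mu$ the contributions of the strata with $s\ge2$. In the normalization of Proposition~\ref{prop_E}, a constant coefficient $\V_j$ on $\overline\Sigma\cong\C^{s-1}$ contributes
\begin{equation}\label{eq_contr}
(-1)^{d-s}q^{s-1+(d-s-j)/2}(1+q+\dots+q^j).
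\end{equation}
Record representations by their sign-twisted Frobenius characters, so that $\sigma_\mu$ becomes $s_{\mu+k}$. All blocks have even size, so the twist does not affect their permutations. For $k=2$, Propositions~\ref{prop_spr} and~\ref{prop_fact} and Theorem~\ref{thm_str}(ii) give the following coefficients, summed over the strata with given multiplicities:
\[
\begin{aligned}
(1^d)&:\ h_d[s_2]\,\V_0,&(2,1^{d-2})&:\ s_4h_{d-2}[s_2]\,\V_1,\\
(2,2)&:\ h_2[s_4]\,\V_0+e_2[s_4]\,\V_2,\quad&(3,1)&:\ s_{51}s_2\,H_{(3,-1,-2)}+s_6s_2\,H_{(4,-2,-2)}.
\end{aligned}
\]
The very last term contains neither $s_{44}$ nor $s_{53}$, so it plays no role.

For $\mu=(3,0,-3)$ we take $k=4$. The strata $(1^3)$ give $h_3[s_4]\,\V_0$, and the strata $(2,1)$ give
\[s_4\bigl(s_{62}\V_1+s_{71}A_3+s_8H_{(4,-4)}\bigr).\]
The last term does not contain $s_{741}$, and $A_3$ has no unipotent part.

We now use Pieri's rule and some classical plethysms~\cite[I.8]{Mac}. The function $h_d[s_2]$ is the sum of the Schur functions of degree $2d$ with even parts. Also
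\[h_2[s_4]=s_8+s_{62}+s_{44},\qquad e_2[s_4]=s_{71}+s_{53},\]
and $s_{741}$ occurs once in $h_3[s_4]$. Writing $[j]=1+q+\dots+q^{j-1}$, the unipotent contributions are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
\mu+k&M_\mu&(1^d)&(2,1^{d-2})&(2,2)&(3,1)&\text{remainder}\\\hline
(5,1,0)&1&0&-q[2]&&&[3]\\
(7,4,1)&0&q^2&-q[2]&&&q\\
(4,4,0,0)&0&q^3&-q^2[2]&q^2&0&0\\
(5,3,0,0)&q-1&0&-q^2[2]&q[3]&q[3]&-[4]
\end{array}
\]
The last row uses the outcome of the first. The remainder comes from the origin, where the cohomology lies in a single cohomological degree. It therefore gives the Hodge numbers of the unipotent part of $H_\mu$. Comparing with~\eqref{eq_contr} for $s=1$, we obtain $\V_2$, $\V_0$, $0$ and $\V_3$.

In the three cases with $k=2$, no stratum with $s\ge2$ has a non-unipotent contribution. By Proposition~\ref{prop_E}, neither has the origin. For $(3,0,-3)$, the only such contribution comes from $A_3$ on a union of lines. It lies in $\HH_c^1$ and has the weight corresponding to degree $1$. The non-unipotent part of $H_\mu$ is thus concentrated in degree $1$, and it vanishes by symmetry.
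\end{proof}

\subsection{At most eight points}

In the notation of the Introduction, $S_4$, $S_7$ and $S_{4,4}$ are the varieties $S_\tau$ for the lists consisting of $(2,-2)$, of $(3,-1,-2)$, and of two copies of $(2,-2)$. Their codimensions are $9$, $16$ and $18$. Each is understood to be empty when $m$ is too small.

\begin{thm}\label{thm_eight}
For $m\le8$, the monodromy of $\Phi_m$ is unipotent and its weights lie between $3m-2$ and $3m+2$. The graded pieces are given by~\eqref{eq_main} and by $\Gr^W_{3m+j}\Phi_m=\Gr^W_{3m-j}\Phi_m(-j)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm_str} and Proposition~\ref{prop_table}, the supports are $(\C^3)^{[m]}$, $S_4$, $S_7$ and $S_{4,4}$. The coefficients have fibres
\[\V_0,\qquad\V_1,\qquad\V_2,\qquad\V_1\otimes\V_1=\V_2\oplus\V_0.\]
Degree $j$ has weight $3m+j$, which fixes the Tate twists. It remains to find the local systems.

For the first three supports, the non-reduced part varies in a point, in $\C^3$ or in $\C^3\times\PP^2$. All three spaces are simply connected. So the fundamental group of the generic stratum is the symmetric group of the reduced points. A transposition is represented by a loop around the divisor where two of them form a double point. The coefficient extends across this divisor, by~\eqref{eq_roof} with a factor having $d_i=1$ and $m_i=2$. Hence it is constant.

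For $S_{4,4}$ we have $m=8$. Restrict to the open set where the two points have different first coordinates. Nearby we can make $X$ block diagonal, reducing the structure group to $(GL_4\times GL_4)\rtimes\fS_2$. Then $f_8$ is $f_4\boxplus f_4$ plus a non-degenerate quadratic form in the off-diagonal blocks of $Y$ and $Z$. Setting the off-diagonal blocks of $Z$ to zero defines an invariant maximal isotropic subbundle. The quadratic form therefore contributes only a Tate twist, equivariantly.

In $\varphi_{f_4}\Q$, the coefficient $\V_1$ sits in the odd cohomological degree $36-3$. So the exchange of the two points acts on $\V_1\otimes\V_1$ by minus the flip. This is $-1$ on $\V_2=\Sym^2\V_1$ and $+1$ on $\V_0=\bigwedge^2\V_1$.
\end{proof}

\begin{rk}
On $U_9$ there are exactly seven supports. Four are as above. The other three come from the last three rows of Proposition~\ref{prop_table}, and have codimensions $19$, $20$ and $21$. The complement of $U_9$ is a single orbit of the affine group, so only the coefficient along this orbit remains undetermined.
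\end{rk}

\subsection{An arbitrary number of points}

\begin{thm}\label{thm_all}
(i) The monodromy of $\Phi_m$ is unipotent if and only if $m\le8$. The fibres of all coefficients of $\Phi_m$ are of Tate type if and only if $m\le8$.

\noindent (ii) For $m\ge5$, the largest $j$ with $\gr_j\Phi_m|_{U_m}\ne0$ is $\lfloor(m-3)/2\rfloor$.

\noindent (iii) Each root of unity is an eigenvalue of $T$ on $\Phi_m$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
(i) Use Theorem~\ref{thm_eight} for $m\le8$. For $m\ge9$, the coefficient $H_{(3,-3)}=A_3$ occurs by Theorem~\ref{thm_str}.

(ii) We first prove the lower bound. By~\eqref{eq_HB}, with three and two variables, $-\Log Q$ is the signed character of the free Lie superalgebra with even generators $K_2$ and odd generators $K_3$. All terms of bidegree $(d,d)$ have the same sign.

Let $u\in K_2$ and $v\in K_3$ be highest weight vectors, and let $u'\in K_2$ have weight $(1,0,1;1,1)$. The elements $\operatorname{ad}(u)^{l-1}u'$ for $l\ge2$ and $\operatorname{ad}(u)^{l-1}v$ for $l\ge1$ are non-zero highest weight vectors. Their weights are
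\[(l,l-1,1;\,l,l)\qquad\text{and}\qquad(l,l,1;\,l+1,l).\]
These are the pairs $(\alpha^t;\beta^t)$ for
\[\mu=(3,2^{l-2},1,(-2)^l)\qquad\text{and}\qquad\mu=(3,2^{l-1},-1,(-2)^l),\]
where exponents denote repetition. Here $d=2l$ and $d=2l+1$ respectively. In both cases $|\alpha|=d$ and $m(\mu)=2d+1$. By Corollary~\ref{cor_top}, $N^{d-1}\ne0$ on $H_\mu$. For $m\ge7$ take $d=\lfloor(m-1)/2\rfloor$, and for $m=5,6$ use $\mu=(2,-2)$.

For the upper bound, let $\mu\ne0$ with $H_\mu\ne0$, and let $j(\mu)$ be the top degree of $H_\mu$. Proposition~\ref{prop_fact}(iii) gives $j(\mu)\le d-1$, while Theorem~\ref{thm_str}(ii) and~\eqref{eq_CS} give $m(\mu)\ge2d$.

If $m(\mu)=2d$, then $\alpha^t$ and $\beta^t$ each have two rows. With two variables in each set, $\Log Q=-e_2\otimes e_2$. So Corollary~\ref{cor_top} gives $j(\mu)\le d-2$ unless $d=2$. We conclude that $2j(\mu)\le m(\mu)-3$ except for $\mu=(2,-2)$, where $2j(\mu)=m(\mu)-2$. Top degrees add under tensor products. Hence, for $m\ge5$, every $H_\tau$ in Theorem~\ref{thm_str} has top degree at most $(m-3)/2$.

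(iii) By Propositions~\ref{prop_spr}, \ref{prop_fact} and~\ref{prop_roots}, each root of unity other than $\pm1$ is an eigenvalue on some $H_\tau$. Doubling a list with eigenvalue $\sqrt{-1}$ gives the eigenvalue $-1$, and the empty list gives $1$. By Theorem~\ref{thm_str}, $H_\tau$ occurs in $\Phi_m$ as soon as $m\ge\sum m(\mu^i)$.
\end{proof}

\end{document}
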